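# A conservative Wigner method for Bose condensed gases without spurious thermalisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The truncated Wigner method drives a Bose gas towards classical equipartition, which confines it to grids whose largest Bogoliubov energy is a few $k_BT$ at most. We construct a deterministic equation of motion for the ensemble of Wigner fields that is free of this defect. It involves no reservoir, temperature or adjustable parameter, and it conserves energy and atom number. In the first part we prove that it has an exact invariant measure, governed by the von Neumann entropy of the Gaussian state with the covariance of the ensemble. We deduce that the uncertainty principle is almost surely never violated. We also bound the drift of thermal occupations by the interaction energy released, uniformly in time and for any cutoff. In the second part we prove that the equation reproduces the mean commutator of polynomial observables in every faithful Gaussian state. Second order perturbation theory for the mean field and the covariance is then exact. The usual golden rule closure therefore gives the full nonlinear quantum Boltzmann equation and the Beliaev-Landau damping rate.

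## I. Introduction

In Ref. [1] Sinatra, Lobo and Castin obtained two validity conditions for the truncated Wigner method [2] applied to a Bose condensed gas. There must be fewer modes than atoms, and the largest Bogoliubov energy $\epsilon_{\max}$ on the grid must not be more than a few $k_BT$. The second condition is the serious one. When it fails, the fields thermalise at a temperature $T_{\rm class}$ well above $T$ and excitations are damped too fast. These authors observed that a reservoir would cure the problem, but would sacrifice the emergence of damping from a conservative equation. Our purpose is to remove the second condition and keep a conservative equation.

The origin of the problem is understood [3]. Classical fields miss a term of the quantum collision integral [4,5], so that the vacuum noise decays and occupations can become negative [6]. The existing remedies each have a price. Stochastic Gross-Pitaevskii equations [7], including the cutoff-free version of Deuar and Pietraszewicz [8], use a reservoir of prescribed temperature. Systematic corrections to the truncation use signed weights or memory kernels [9,10], and closed equations for correlation functions [5] abandon trajectories. Trajectory methods that conserve a quantum Boltzmann distribution [11] take the temperature as an input, and several of them misjudge anharmonic effects in perturbation theory [12].

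The work closest to ours couples the trajectories to one another. Donoso and Martens do so through a force that depends on the estimated phase space density [13], and Hasegawa through a constraint on the position-momentum uncertainty [14]. We borrow this idea, as well as the use of noncanonical antisymmetric brackets [15]. To our knowledge the equation below is new, and no earlier trajectory method has both of the following properties.

(i) Its statistical mechanics is that of bosons. A single equation, independent of the temperature, obeys a Liouville theorem in which the quantum entropy replaces the classical one. This excludes spurious heating without any ergodic assumption (section III).

(ii) Its weak coupling dynamics is the quantum one. This holds through second order, for arbitrary faithful Gaussian initial states, in a trap or in a box (section IV).

Results 1 to 7 are proved for any finite number of modes. The passage from second order perturbation theory to a kinetic equation in section IV C is the standard closure, which we do not prove. We report no simulations.

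## II. Basic notations and assumptions

### A. Model Hamiltonian on a discrete grid

We set $\hbar=k_B=1$. The field has $\mathcal N$ modes with amplitudes $b_k=(q_k+ip_k)/\sqrt2$. The quadratures form a vector $x\in\mathbb R^d$, with $d=2\mathcal N$ and $[\hat x_a,\hat x_b]=i\sigma_{ab}$. An operator $\hat A$ is represented by its Weyl symbol $A(x)$, and $\{A,B\}=\nabla A^T\sigma\nabla B$. "Quadratic" will mean of degree at most two.

The Hamiltonian $H$ is any real polynomial of degree at most $D$, with $D\ge3$. It may depend continuously on time. The first example is the lattice model of [1],

$$H=dV\sum_r\Big[\psi^*h_0(t)\psi+\frac g2|\psi|^4-\frac g{dV}|\psi|^2\Big],\tag{1}$$

where $h_0$ is the one-body Hamiltonian and $dV$ the cell volume. The second is the number conserving Bogoliubov expansion [16],

$$H=H_0+V,\qquad H_0=\sum_k\epsilon_k|b_k|^2,\qquad\epsilon_k>0,\tag{2}$$

where $V$ contains the corrections up to quartic terms.

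### B. Gaussian states in the Wigner representation

Let $\langle\cdot\rangle_G$ be the average over a Gaussian of mean $\phi$ and covariance $\Gamma$. By Williamson's theorem [17],

$$\Gamma=S\,{\rm diag}(m_1,m_1,\dots,m_{\mathcal N},m_{\mathcal N})\,S^T,\qquad S\sigma S^T=\sigma.\tag{3}$$

The complex coordinates $c_j$ of $S^{-1}(x-\phi)$ are the natural modes. They obey $\langle c_j^*c_l\rangle_G=m_j\delta_{jl}$ and $\langle c_jc_l\rangle_G=0$.

The uncertainty principle reads $m_j\ge1/2$. We call $\Gamma$ *admissible* when all $m_j>1/2$. The Gaussian is then the Wigner function of a faithful state, whose von Neumann entropy is

$$\mathcal S(\Gamma)=\sum_js(m_j),\qquad s(m)=(m+\tfrac12)\ln(m+\tfrac12)-(m-\tfrac12)\ln(m-\tfrac12).\tag{4}$$

We put $y_j=s'(m_j)=\ln[(m_j+\frac12)/(m_j-\frac12)]$. In thermal equilibrium $y_j=\epsilon_j/T$.

Any polynomial can be expanded in Wick polynomials, labelled by multi-indices $\mu,\nu$:

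$$A=\sum_{\mu\nu}A_{\mu\nu}W_{\mu\nu},\qquad W_{\mu\nu}=\exp\Big(-\sum_jm_j\partial_{c_j}\partial_{c_j^*}\Big)c^\mu c^{*\nu}.\tag{5}$$

They satisfy $W_{\mu\nu}^*=W_{\nu\mu}$ and $\partial_{c_j}W_{\mu\nu}=\mu_jW_{\mu-e_j,\nu}$, together with

$$\langle W_{\mu\nu}W^*_{\mu'\nu'}\rangle_G=\delta_{\mu\mu'}\delta_{\nu\nu'}\,\mu!\,\nu!\,m^{\mu+\nu}.\tag{6}$$

### C. Why the trajectories have to be coupled

Take $H=\lambda(b_0^*b_1b_2+{\rm c.c.})$. Suppose that each trajectory evolves independently, by a fixed deterministic or random rule. Suppose also that the means of $b_1(t)$ and $|b_1(t)|^2$, conditioned on the initial point, have expansions in $\lambda$ with polynomial coefficients.

A polynomial is determined by its Gaussian averages. If the rule were exact through $\lambda^2$ for all admissible Gaussian states, these conditional means would therefore be the Weyl symbols of $\hat b_1(t)$ and of $\frac12(\hat b_1^\dagger\hat b_1+\hat b_1\hat b_1^\dagger)(t)$ to that order.

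Now $\hat b_1(t)=\hat b_1-i\lambda t\,\hat b_0\hat b_2^\dagger+O(\lambda^2)$, and the symmetrised product of $\hat b_0\hat b_2^\dagger$ with its adjoint has the symbol $|b_0b_2|^2-\frac14$. The conditional variance of $b_1(t)$ would be $-\lambda^2t^2/4$ to leading order, which is impossible. This is the familiar obstruction of negative diffusion.

## III. A conservative equation for the ensemble of Wigner fields

### A. Equation of motion

Consider $M\ge d+2$ fields $x^1,\dots,x^M$, arranged as the columns of a $d\times M$ matrix $X$. We write $\langle A\rangle_X=M^{-1}\sum_\alpha A(x^\alpha)$ and

$$\phi=\langle x\rangle_X,\qquad Z=X-\phi\mathbf 1^T,\qquad\Gamma=ZZ^T/M,\tag{7}$$

where $\mathbf 1=(1,\dots,1)^T$. The phase space is the open set of ensembles with admissible $\Gamma$. From now on $m_j$, $y_j$, $c_j$ and $W_{\mu\nu}$ refer to the instantaneous $\phi$ and $\Gamma$. We modify the truncated Wigner method in two places.

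First, we estimate the quantum mean of $\hat A$ by

$$E_A(X)=\langle\tilde A\rangle_X,\qquad\tilde A=\sum_{\mu\nu}f_{\mu\nu}A_{\mu\nu}W_{\mu\nu}.\tag{8}$$

Here $f_{\mu\nu}=1$ when $|\mu|+|\nu|\le2$. Otherwise $f_{\mu\nu}$ is the positive root of

$$f_{\mu\nu}^2=\frac{\sinh(\Delta/2)}{\Delta/2}\prod_j\Big[\cosh\frac{y_j}2\Big]^{-\mu_j-\nu_j},\qquad\Delta=\sum_jy_j(\mu_j-\nu_j).\tag{9}$$

Only the non-Gaussian part of the average is affected. Quadratic observables keep their usual Wigner estimate.

Second, we introduce

$$\Pi=\frac1M\big(\mathbf 1\mathbf 1^T+Z^T\Gamma^{-1}Z\big),\qquad K=S\,{\rm diag}(\kappa_1,\kappa_1,\dots)\,\sigma S^T,\qquad\kappa_j=m_jy_j.\tag{10}$$

The matrix $K$ is antisymmetric. The matrix $\Pi$ is an orthogonal projector of rank $d+1$. It replaces a quantity defined on the trajectories by its least squares fit with an affine function of $x^\alpha$.

The equation of motion is

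$$\boxed{\ \dot X=\sigma F\,\Pi+KF\,(1-\Pi),\qquad F=M\,\frac{\partial E_H}{\partial X}\ }\tag{11}$$

The affine part of the force thus acts in the usual way, while the remainder is multiplied by $\kappa_j$ in the natural mode $j$. We call (11) the coupled Wigner equation.

Appendix A shows that $E_A$ and $K$ are analytic in $X$ and do not depend on the choice of $S$. Setting $f=\kappa=1$ gives back $\dot x^\alpha=\sigma\nabla H(x^\alpha)$, the truncated Wigner method. For large occupations $f-1$ and $\kappa-1$ are $O(m^{-2})$, so the nonlinear classical field dynamics is recovered when all the $m_j$ are large.

### B. Conservation laws and Liouville theorem

Any function of $X$ evolves as $\dot\Phi=[\![\Phi,E_H]\!]$, where

$$[\![\Phi,\Psi]\!]=M\,{\rm Tr}\big[\nabla\Phi^T\sigma\nabla\Psi\,\Pi+\nabla\Phi^TK\nabla\Psi\,(1-\Pi)\big].\tag{12}$$

This bracket is bilinear and antisymmetric. We never use the Jacobi identity.

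**Result 1.** *For any polynomial $A$ and any quadratic $Q$,*

$$[\![E_A,E_Q]\!]=E_{\{A,Q\}}.\tag{13}$$

*If $H$ is quadratic, each field follows the classical equation, which is then exact. For general $H$, every quadratic constant of motion is conserved. If $H$ is time independent, $E_H$ is conserved.*

Indeed, the columns of $M\nabla E_Q$ are the vectors $\nabla Q(x^\alpha)$. They are affine in $x^\alpha$, so only the first term of (11) survives and $E_Q$ generates the classical flow of $Q$.

That flow consists of affine symplectic maps $g$. These preserve the $m_j$ and transport the natural modes, so $E_A(gX)=E_{A\circ g}(X)$. Differentiating along the flow gives (13), and the conservation laws follow from antisymmetry.

In particular the ensemble averaged atom number is conserved for the model (1). The equation is also reversible whenever $H$ is even under $p\to-p$ (appendix A).

**Result 2.** *Let $R=M-d-1$. For every $H$, the flow of (11) preserves the measure*

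$$d\Omega={\rm const}\times e^{R\,\mathcal S(\Gamma)}(\det\Gamma)^{-R/2}\,dX.\tag{14}$$

*With a suitable constant, its image in the variables $(\phi,\Gamma)$ is*

$$e^{R\,\mathcal S(\Gamma)}(\det\Gamma)^{-1/2}\,d\phi\,d\Gamma.\tag{15}$$

The proof is in appendix B. The truncated method preserves $dX$ instead, for which $\mathcal S$ in (15) is replaced by the classical entropy $\sum_j\ln m_j$. Maximising that entropy at fixed $E_{H_0}$ gives the equipartition found in [1].

The entropy $\mathcal S$ has its unique maximum at the quantum thermal state. By Laplace's method, the measure $\Omega$ restricted to $E_{H_0}\le e$ therefore concentrates, as $M\to\infty$, on the Bose law of energy $e$. The ergodic hypothesis of [1] would now lead to the correct equilibrium. The next results do not need it.

### C. Uncertainty principle and entropy

**Result 3.** *For almost every admissible initial ensemble, the solution of (11) exists and remains admissible for as long as it remains bounded. For the model (1) it does so for all times.*

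The vacuum noise therefore cannot leak out of any mode. The reason is that every weight $f_{\mu\nu}$ able to change $m_j$ vanishes as $m_j\to1/2$ (appendix C).

**Result 4.** *Draw the $M$ initial fields independently from an admissible Gaussian $(\phi_0,\Gamma_0)$. For every bounded set $\mathcal B$ of pairs $(\phi,\Gamma)$ and every $\delta>0$, there are $C,c>0$ such that*

$${\rm Prob}\big[X(t)\text{ exists},\ (\phi_t,\Gamma_t)\in\mathcal B,\ \mathcal S(\Gamma_t)<\mathcal S(\Gamma_0)-\delta\big]\le Ce^{-cM}.\tag{16}$$

*The constants do not depend on $H$, $t$ or $M$.*

Exact quantum evolution also obeys $\mathcal S(\Gamma_t)\ge\mathcal S(\Gamma_0)$, because it conserves the von Neumann entropy and Gaussian states maximise that entropy at given covariance. The proof of (16) is in appendix D.

### D. Absence of spurious heating

Take a time independent Hamiltonian of the form (2). We start from the thermal state of $H_0$, with Bose occupations $\bar n_k$ at temperature $T>0$. We allow a coherent displacement of energy $\mathcal W=\sum_k\epsilon_k|\langle b_k\rangle|^2$, such as a Bragg pulse produces. The incoherent occupations at time $t$ are

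$$n_k(t)=\langle|b_k|^2\rangle_X-|\langle b_k\rangle_X|^2-\tfrac12 ,$$

and we put $n_k^>=\max(n_k(t),\bar n_k)$.

**Result 5.** *Sample this state independently, and fix $\eta\ge0$ and $\delta>0$. There are $C,c>0$, independent of $V$, $t$ and $M$, with the following property. At any given time $t$, except with probability $Ce^{-cM}$, a solution with $|E_V(t)-E_V(0)|\le\eta$ satisfies*

$$\sum_k\frac{[n_k(t)-\bar n_k]^2}{2n_k^>(1+n_k^>)}\le\frac{\mathcal W+\eta}T+\delta.\tag{17}$$

*The existence of the solution and the hypothesis on $E_V$ hold at all times, again up to probability $Ce^{-cM}$, in two cases:*

*(a) $\{H_0,V\}=0$, with $\eta=0$ and any interaction strength;*

*(b) $V$ is multiplied by a coupling $\lambda$ with $|\lambda|\le\lambda_0(M,\eta)$, for any $\eta>0$.*

The proof is in appendix D. The hypothesis on $E_V$ is the approximate conservation of the Bogoliubov energy, which is also the assumption used to calculate $T_{\rm class}$ in [1].

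The conclusion drawn from it is very different. In [1] the relative heating stays of order unity when $\epsilon_{\max}\gg T$, however weak the interaction. In (17) the drift is controlled by the energy actually released, and there is no condition on $\epsilon_{\max}/T$.

The simplest illustration is $V=\lambda(b_0^*b_1b_2+{\rm c.c.})$ with $\epsilon_0=\epsilon_1+\epsilon_2$ and $\mathcal W=0$. The quantum thermal state is then stationary. The truncated method gives $n_0=\bar n_0-\lambda^2t^2/4+\dots$, as section IV C shows. By case (a), the coupled equation gives $n_k(t)\to\bar n_k$ in probability as $M\to\infty$, uniformly in $t$ and $\lambda$.

## IV. The coupled Wigner method for a time-dependent gas

### A. Commutators in a Gaussian state

We call an admissible ensemble *Gaussian* if its moments up to degree $2D-2$ are those of the Gaussian with the same mean and covariance. Such ensembles exist for all large $M$, by the equal weight quadrature theorem of [18]. Independent sampling gives the same moments in the limit $M\to\infty$.

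**Result 6.** *At a Gaussian ensemble, for all polynomials $A,B$ of degree at most $D$,*

$$E_A=\langle\hat A\rangle_G,\qquad[\![E_A,E_B]\!]=-i\big\langle[\hat A,\hat B]\big\rangle_G.\tag{18}$$

The right hand side contains the whole Moyal series, whereas the truncated method keeps only its first term. The proof, in appendix E, reduces to the identity

$$m^{\mu+\nu}f_{\mu\nu}^2\,\Delta=(m+\tfrac12)^\mu(m-\tfrac12)^\nu-(m-\tfrac12)^\mu(m+\tfrac12)^\nu\tag{19}$$

for $|\mu|+|\nu|\ge3$. This says that $m^{\mu+\nu}f^2_{\mu\nu}$ is the logarithmic mean of the two Bose factors, as in Kubo's canonical correlation [19]. It explains our choices: $K$ is dictated by the Liouville theorem, and $f$ by the commutator.

### B. Beyond the time-dependent Bogoliubov method

**Result 7.** *Let $H=H_0(t)+\lambda V(t)$, with $H_0(t)$ any quadratic Hamiltonian and $V$ possibly polynomial in $\lambda$. Start from a Gaussian ensemble. At any fixed time, $E_A$ is analytic near $\lambda=0$. Its Taylor series agrees with the Dyson series of $\langle\hat A(t)\rangle$ through first order if $\deg A\le D$, and through second order if $A$ is quadratic. With independent sampling, these coefficients are reached almost surely as $M\to\infty$.*

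The proof is in appendix F. The truncated method already fails at second order, as section II C shows.

To apply this to the model (1), write $\psi=\sqrt N\varphi(t)+\chi$, where $\varphi$ solves the Gross-Pitaevskii equation. We let $N\to\infty$ at fixed $gN$ and fixed grid. The initial state of $\chi$ is a centred admissible Gaussian independent of $N$, represented by a Gaussian ensemble symmetric under $\chi\to-\chi$. Appendix F then gives, as an identity between expansions in $1/N$,

$$\langle\psi^*(s)\psi(r)\rangle_X-\frac{\delta_{r,s}}{2\,dV}=\langle\hat\psi^\dagger(s)\hat\psi(r)\rangle+O(N^{-2}).\tag{20}$$

The comparison with Bogoliubov theory in [1] covers the terms of order $N$ and $N^0$, and the error due to truncation first appears at order $N^{-1}$. Equation (20) includes that order, for an arbitrary time-dependent trap.

### C. Beliaev-Landau damping

For the homogeneous gas, the part of $V$ that can be resonant at lowest order is

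$$\frac12\sum_{i,j}\mathcal A_{ij}\big(b_{i+j}^*b_ib_j+{\rm c.c.}\big),$$

where $\mathcal A_{ij}=A^{i+j}_{i,j}+A^{i+j}_{j,i}$ in the notation of [1]. Start from a Gaussian ensemble that is diagonal in the Bogoliubov modes, with arbitrary occupations $n_k>0$.

Take three distinct modes $i$, $j$, $k=i+j$, and put $W=b_k^*b_ib_j$ and $\omega=\epsilon_k-\epsilon_i-\epsilon_j$. To first order in the coupling, (13) and (18) give

$$\dot E_W=i\omega E_W+i\mathcal A_{ij}\mathcal C_{ij},\qquad\mathcal C_{ij}=(1+n_k)n_in_j-n_k(1+n_i)(1+n_j).\tag{21}$$

By (13), this triad contributes to $\dot n_k$ the amount

$$2\mathcal A_{ij}\,{\rm Im}\,E_W=2\mathcal A_{ij}^2\,\mathcal C_{ij}\,\frac{\sin\omega t}\omega ,$$

and the opposite amount to $\dot n_i$ and $\dot n_j$.

We now make the usual golden rule closure [20]. In a large box we replace $\sin(\omega t)/\omega$ by $\pi\delta(\omega)$ and use the current occupations in $\mathcal C_{ij}$. This gives

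$$\dot n_k=\pi\sum_{i+j=k}\mathcal A_{ij}^2\,\delta(\epsilon_k-\epsilon_i-\epsilon_j)\,\mathcal C_{ij}-2\pi\sum_i\mathcal A_{ik}^2\,\delta(\epsilon_{i+k}-\epsilon_i-\epsilon_k)\,\mathcal C_{ik}.\tag{22}$$

This is the nonlinear quantum Boltzmann equation, with its spontaneous terms. It holds the Bose law stationary at every temperature.

With the Poisson bracket in place of (12), the factor $\mathcal C_{ij}$ becomes

$$(n_i+\tfrac12)(n_j+\tfrac12)-(n_k+\tfrac12)(n_i+n_j+1)=\mathcal C_{ij}-\tfrac14 .$$

The extra $-\frac14$ is the spurious decay of the vacuum noise [6].

Result 7 also applies to the mean amplitude of a weakly excited mode. Its second order evolution is the quantum one, from which the same closure gives the Beliaev-Landau rate [1]

$$\gamma_k=\frac\pi2\sum_{i+j=k}\mathcal A_{ij}^2\,\delta(\epsilon_k-\epsilon_i-\epsilon_j)(1+n_i+n_j)+\pi\sum_i\mathcal A_{ik}^2\,\delta(\epsilon_{i+k}-\epsilon_i-\epsilon_k)(n_i-n_{i+k}).\tag{23}$$

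The truncated method also yields (23). Its failure in [1] came from the drift of the occupations during the damping. For the coupled equation this drift is absent from (22), and it is bounded by (17) independently of any closure.

### D. Validity conditions

None of the above results restricts $\epsilon_{\max}/T$. The following limitations remain.

The expansions of this section are taken at fixed grid and fixed initial state, so we make no claim of improving the condition $N\gg\mathcal N$. They are not uniform as some $m_j$ tends to $1/2$, and pure states lie on the boundary of the phase space. For the same reason, independent sampling needs a large $M$ when some modes are nearly empty.

The method is also much more expensive than the truncated one. It needs more than $2\mathcal N+1$ simultaneous fields and a symplectic diagonalisation at each step, and the weights (9) do not factorise over the modes.

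## V. Conclusion

The restriction of the Wigner method to $\epsilon_{\max}\lesssim k_BT$ can be removed without a reservoir. Equation (11) is deterministic and conservative, and it does not contain the temperature. Its invariant measure counts states with the quantum entropy, so the vacuum noise cannot be converted into heat. Its bracket reproduces the commutator in Gaussian states, so its collision integral is the quantum one.

Two problems remain open. One is a proof of the kinetic limit of (11). The other is an implementation efficient enough for large three-dimensional grids.

## Appendix A: Regularity of the equation

Let $J=i\sigma^{-1}\Gamma$ act on the coefficient vectors of linear forms in $x-\phi$. By (3), it has eigenvalue $m_j$ on $c_j$ and $-m_j$ on $c_j^*$. The function $2\,{\rm arccoth}(2z)$ is holomorphic outside $[-\frac12,\frac12]$. Hence $\Theta=2\,{\rm arccoth}(2J)$ is analytic in $\Gamma$ on the admissible set, with eigenvalues $\pm y_j$.

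Using $S^T\sigma^{-1}=\sigma^{-1}S^{-1}$, we find

$$Y\equiv i\Theta\sigma^{-1}=S^{-T}{\rm diag}(y_1,y_1,\dots)\,S^{-1},\qquad K=\Gamma Y\sigma.\tag{A1}$$

So $K$ is analytic and independent of $S$.

The Wick components of $A$ of degree $r\ge3$ form a symmetric tensor of rank $r$. Multiplication by $f_{\mu\nu}$ amounts to applying the function

$$\left[\frac{\sinh(\sum_l\theta_l/2)}{(\sum_l\theta_l/2)\prod_l\cosh(\theta_l/2)}\right]^{1/2}$$

to the $r$ commuting copies of $\Theta$ that act on its indices. This function is analytic near $\mathbb R^r$, and Wick ordering is polynomial in $(\phi,\Gamma)$. So $\tilde A$ and $E_A$ are also analytic and independent of $S$, even where the $m_j$ are degenerate.

For analytic $\ell$, the formula $d\,{\rm Tr}\,h(J)={\rm Tr}[h'(J)\,dJ]$ with $h(\pm m)=\ell(m)$ gives

$$d\sum_j\ell(m_j)=\sum_j\ell'(m_j)\,d\langle|c_j|^2\rangle_X ,\tag{A2}$$

where the functions $c_j(x)$ are held fixed on the right. In particular $d\mathcal S=\frac12{\rm Tr}(Y\,d\Gamma)$.

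Finally, the reflection $\tau:p\mapsto-p$ exchanges $\mu$ and $\nu$. Since $f_{\mu\nu}=f_{\nu\mu}$, we have $E_A(\tau X)=E_{A\circ\tau}(X)$. The bracket changes sign under $\tau$, which proves reversibility.

## Appendix B: Liouville theorem

Write (11) as $\dot X_{a\alpha}=M\sum_{b\beta}B_{a\alpha,b\beta}\,\partial_{b\beta}E_H$, with

$$B_{a\alpha,b\beta}=\sigma_{ab}\delta_{\alpha\beta}+(K-\sigma)_{ab}(1-\Pi)_{\alpha\beta}.$$

Let $w$ be the density in (14). Since $B$ is antisymmetric, it suffices to show that $\sum_{a\alpha}\partial_{a\alpha}(wB_{a\alpha,b\beta})=0$.

We have $\delta\Gamma=(\delta X\,Z^T+Z\,\delta X^T)/M$. The gradient of any function of $\Gamma$ is therefore a matrix times $Z$, and is annihilated on the right by $1-\Pi$. So the derivatives of $w(K-\sigma)$ do not contribute. From (A2) we also get

$$\nabla\ln w=\frac RM(Y-\Gamma^{-1})Z.$$

The variation of the projector is

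$$\delta\Pi=\frac1M\big[(1-\Pi)\,\delta X^T\Gamma^{-1}Z+Z^T\Gamma^{-1}\delta X\,(1-\Pi)\big].$$

Since ${\rm Tr}(1-\Pi)=R$ and $Z(1-\Pi)=0$, it follows that

$$\sum_\alpha\partial_{a\alpha}\Pi_{\alpha\beta}=\frac RM(\Gamma^{-1}Z)_{a\beta}.$$

Collecting terms,

$$\frac1w\sum_{a\alpha}\partial_{a\alpha}(wB_{a\alpha,b\beta})=\frac RM\Big[\sigma^T(Y-\Gamma^{-1})Z-(K-\sigma)^T\Gamma^{-1}Z\Big]_{b\beta}=\frac RM\Big[(\sigma^TY-K^T\Gamma^{-1})Z\Big]_{b\beta}.$$

This vanishes because $K^T=\sigma^TY\Gamma$ by (A1).

The image of $dX$ in the variables $(\phi,\Gamma)$ is proportional to $(\det\Gamma)^{(M-d-2)/2}d\phi\,d\Gamma$. This is the Wishart Jacobian with $M-1$ degrees of freedom [21]. Multiplying by $w$ gives (15).

## Appendix C: The uncertainty bound is never reached

We use a standard argument for measure preserving flows [22]. Fix $M$, a finite time interval and a ball in $X$. Constants may depend on these and on $H$.

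In the ball $S$ and $S^{-1}$ are bounded, because $SS^T\le2\Gamma$ and $S$ is symplectic. So are the $m_j$, the coefficients $H_{\mu\nu}$ and the averages $\langle W_{\mu\nu}\rangle_X$.

For a term of degree $r\ge3$, put $u=\sum_j(\mu_j+\nu_j)y_j/2$. Then $|\Delta|/2\le u$, and the product of hyperbolic cosines in (9) is at least $2^{-r}e^u$. Hence

$$f_{\mu\nu}^2\le2^r\min\Big(1,\frac1{2u}\Big).\tag{C1}$$

In particular $f^2_{\mu\nu}\le2^D/y_j$ whenever $\mu_j+\nu_j\ge1$.

Let $L=\sum_j\ell(m_j)$ with $\ell(m)=\ln[1+y(m)]$. This function diverges at the boundary of the admissible set. By (A2) and (13),

$$\dot L=\sum_j\ell'(m_j)\,E_{\{|c_j|^2,H\}}=i\sum_j\ell'(m_j)\sum_{\mu\nu}(\mu_j-\nu_j)\,f_{\mu\nu}H_{\mu\nu}\langle W_{\mu\nu}\rangle_X .$$

The term of degree zero has $\mu_j=\nu_j$. Those of degree one and two have $\langle W_{\mu\nu}\rangle_X=0$, by the definition of $\phi$ and $\Gamma$. Therefore $|\dot L|\le C\sum_jh(m_j)$, where $h=|\ell'|\,y^{-1/2}$ satisfies

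$$\int_{1/2}^\infty h(m)\,dm=\int_0^\infty\frac{dy}{(1+y)\sqrt y}=\pi.$$

Order the $m_j$ and write $\Gamma=\rho\hat\Gamma$ with $\|\hat\Gamma\|=1$ and $\rho\le\rho_0$. Then $m_j=\rho\,m_j(\hat\Gamma)$. On any ray that contains an admissible point we have $m_j(\hat\Gamma)\ge1/(2\rho_0)$, so $\int h(m_j)\,d\rho\le2\pi\rho_0$. The density (15) is bounded in the ball, so $\int|\dot L|\,d\Omega$ over the ball is finite, uniformly on the time interval.

Stop each solution when it leaves the ball or ceases to exist. By Result 2 and Fubini's theorem, $\int|\dot L|\,dt$ up to that time is finite for almost every initial ensemble. Such a solution stays in a compact subset of the admissible set while it is in the ball, and can be continued.

Countably many balls and time intervals give the first statement of Result 3. For the model (1), the conserved atom number bounds $X$, which gives the second.

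## Appendix D: Entropy and heating bounds

**Proof of Result 4.** We follow the phase volume argument of Jaynes [23]. Put $\mathcal S_0=\mathcal S(\Gamma_0)$. Choose a neighbourhood $U$ of $(\phi_0,\Gamma_0)$, with compact closure in the admissible set, on which $\mathcal S>\mathcal S_0-\delta/2$. By Chernoff's bound, the initial sample lies in $U$ except with exponentially small probability.

The sampling law and $\Omega$ both have densities in $X$ that depend only on $(\phi,\Gamma)$. Their ratio is therefore the ratio of their densities in those variables. For the sampling law this density is a normal density times a Wishart density [21], and Stirling's formula bounds it by $CM^a$ for some $a$. On $U$ we thus have

$$d\,{\rm Prob}\le CM^a\,e^{-R(\mathcal S_0-\delta/2)}\,d\Omega.$$

Admissibility implies $\det\Gamma\ge2^{-d}$. By (15), the set of ensembles with $(\phi,\Gamma)\in\mathcal B$ and $\mathcal S<\mathcal S_0-\delta$ has measure at most $Ce^{R(\mathcal S_0-\delta)}$. By Result 2, the same bound holds for the set of initial ensembles that are there at time $t$.

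The probability of starting in $U$ and arriving in that set is at most $CM^ae^{-R\delta/2}$. This proves (16).

**Proof of Result 5.** Except with exponentially small probability, the initial ensemble is admissible and

$$E_{H_0}(0)\le e_0\equiv\sum_k\epsilon_k(\bar n_k+\tfrac12)+\mathcal W+T\delta/2 .$$

Conservation of $E_H$ and the hypothesis on $E_V$ give $E_{H_0}(t)\le e_0+\eta$. This inequality defines a bounded set $\mathcal B$, and it implies

$$\sum_k\epsilon_k\,[n_k(t)-\bar n_k]\le\mathcal W+\eta+T\delta/2 .\tag{D1}$$

At given occupations, a product of thermal states has the largest entropy. Together with Result 4 this gives, again up to an exponentially small probability,

$$\sum_ks(n_k+\tfrac12)\ge\mathcal S(\Gamma_t)\ge\sum_ks(\bar n_k+\tfrac12)-\delta/2.\tag{D2}$$

We have $s'(\bar n_k+\frac12)=\epsilon_k/T$ and $s''(n+\frac12)=-1/[n(1+n)]$. Taylor's formula then yields

$$\frac{\epsilon_k}T(n_k-\bar n_k)-s(n_k+\tfrac12)+s(\bar n_k+\tfrac12)\ge\frac{(n_k-\bar n_k)^2}{2n_k^>(1+n_k^>)}.$$

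Summing over $k$ and using (D1) and (D2) proves (17).

In case (a), Result 1 shows that $E_{H_0}$ and $E_V$ are separately conserved.

In case (b), the bounds of appendix C give $|E_V|\le B_M$ on the set $E_{H_0}\le e_0+\eta$, for some constant $B_M$. If $2|\lambda|B_M<\eta$, conservation of $E_{H_0}+\lambda E_V$ prevents $E_{H_0}$ from reaching $e_0+\eta$. The interaction energy then never changes by more than $\eta$.

In both cases the solution is bounded, so it is almost surely global by Result 3.

## Appendix E: The commutator identity

Write $A=A_\le+A_>$, where $A_\le$ contains the Wick components of degree at most two. At a Gaussian ensemble $E_A=\langle\tilde A\rangle_G=A_{00}=\langle\hat A\rangle_G$, which is the first part of (18).

**The gradient of $E_A$.** It has a direct part, with columns $\nabla\tilde A(x^\alpha)/M$. It also has a part due to the dependence of $\tilde A$ on the parameters $\theta=(\phi,\Gamma)$, which is proportional to $\langle\partial_\theta\tilde A\rangle_X$. We show that this second part vanishes.

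Put $P_\theta=\tilde A-A$, and let $G_\theta$ be the Gaussian density. The polynomial $P_\theta$ contains only Wick components of degree at least three, so $\int P_\theta G_\theta=0$ for all $\theta$. Therefore

$$\langle\partial_\theta\tilde A\rangle_X=\int(\partial_\theta P_\theta)\,G_\theta=-\int P_\theta\,(\partial_\theta\ln G_\theta)\,G_\theta=0.$$

The first equality holds because the ensemble is Gaussian. The last holds because $\partial_\theta\ln G_\theta$ is quadratic.

**The bracket.** The vector $\nabla A_\le$ is affine. By (6), the vector $\nabla\tilde A_>$ is orthogonal to all affine functions. So $\Pi$ separates these two parts, and

$$[\![E_A,E_B]\!]=\langle\{A_\le,B_\le\}\rangle_G+\langle\nabla\tilde A_>^TK\nabla\tilde B_>\rangle_G.\tag{E1}$$

Only moments up to degree $2D-2$ have been used. The first term equals $-i\langle[\hat A_\le,\hat B_\le]\rangle_G$, since both operators are quadratic.

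In the natural modes,

$$\nabla A^TK\nabla B=-i\sum_j\kappa_j\big(\partial_{c_j}A\,\partial_{c_j^*}B-\partial_{c_j^*}A\,\partial_{c_j}B\big).$$

Take $A=W_{\mu\nu}$ and $B=W^*_{\mu'\nu'}$, both of degree at least three. By (6), the second term of (E1) vanishes unless $(\mu,\nu)=(\mu',\nu')$. In that case it equals

$$-i\,\mu!\,\nu!\,m^{\mu+\nu}f_{\mu\nu}^2\sum_j\frac{\kappa_j}{m_j}(\mu_j-\nu_j)=-i\,\mu!\,\nu!\,m^{\mu+\nu}f^2_{\mu\nu}\,\Delta.\tag{E2}$$

**The commutator.** The operator with symbol $W_{\mu\nu}$ is Wick ordered with respect to the Gaussian state. The nonzero contractions are $\langle\hat c_j\hat c_j^\dagger\rangle=m_j+\frac12$ and $\langle\hat c_j^\dagger\hat c_j\rangle=m_j-\frac12$. Wick's theorem gives

$$\langle\hat W_{\mu\nu}\hat W_{\mu'\nu'}^\dagger\rangle_G=\delta_{\mu\mu'}\delta_{\nu\nu'}\,\mu!\,\nu!\,(m+\tfrac12)^\mu(m-\tfrac12)^\nu.$$

In the reverse order the two signs are exchanged. Mixed terms such as $\langle[\hat A_\le,\hat B_>]\rangle_G$ therefore vanish, and it remains only to compare (E2) with the difference of the two orders.

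Since $\tanh(y_j/2)=1/(2m_j)$, we have

$$\frac{m_j\,e^{\pm y_j/2}}{\cosh(y_j/2)}=m_j\pm\tfrac12 .$$

Inserting this in (9) proves (19), and hence (18).

## Appendix F: Perturbation expansion

For $\lambda=0$ the ensemble moves by affine symplectic maps. It stays Gaussian and its $m_j$ are constant. By appendix A, the solution on a finite time interval is thus analytic near $\lambda=0$.

Let $A_s$ solve $\partial_sA_s+\{A_s,H_0(s)\}=0$ with $A_t=A$. It has the same degree as $A$. Equation (13) and the Heisenberg equation give, respectively,

$$\frac d{ds}E_{A_s}=\lambda[\![E_{A_s},E_V]\!],\qquad\frac d{ds}\langle\hat A_s\rangle=-i\lambda\langle[\hat A_s,\hat V]\rangle.\tag{F1}$$

The initial values agree. To first order in $\lambda$ the right hand sides are evaluated on the unperturbed solutions, where they agree by Result 6. This proves the first order statement.

If $A$ is quadratic, so is $A_s$. The two right hand sides in (F1) are then exactly $\lambda E_{A'}$ and $\lambda\langle\hat A'\rangle$, with $A'=\{A_s,V\}$ of degree at most $D$. We have just shown that $E_{A'}$ and $\langle\hat A'\rangle$ agree through first order. So $E_A$ and $\langle\hat A\rangle$ agree through second order.

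For an arbitrary admissible initial ensemble, these coefficients are time integrals of estimates and brackets along the unperturbed flow. They are continuous functions of the initial moments of degree at most $2D-2$. The strong law of large numbers gives the last statement of Result 7.

To prove (20), put $\lambda=N^{-1/2}$. The terms of order $\sqrt N$ in the Hamiltonian of $\chi$ cancel by the Gross-Pitaevskii equation. What remains is $H_0(t)+\lambda V_3+\lambda^2V_4$, where $H_0$ is homogeneous of degree two, $V_3$ is odd of degree three and $V_4$ is even of degree four.

Both dynamics, and both initial states, are invariant under $(\chi,\lambda)\to(-\chi,-\lambda)$. Means of even polynomials are thus even in $\lambda$, and means of odd polynomials are odd. By Result 7, the discrepancy is then $O(\lambda^4)$ for even quadratic polynomials and $O(\lambda^3)$ for odd cubic ones.

In both theories $\langle\chi\rangle$ obeys the same linear equation. Its sources are $\lambda$ times the mean of an even quadratic polynomial and $\lambda^2$ times the mean of an odd cubic one. The discrepancy in $\langle\chi\rangle$ is therefore $O(\lambda^5)$. The one-body density matrix involves $\lambda^{-1}\langle\chi\rangle$ and $\langle\chi^*\chi\rangle$, so its discrepancy is $O(\lambda^4)=O(N^{-2})$.
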